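\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\htt}{\mathrm{ht}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\title[The optimal rate of equidistribution]{The optimal rate of equidistribution for translates of maximal horospherical measures in the space of lattices}
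\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dabbs, Kelly and Li showed that the translate of the closed maximal horospherical measure on $\SL_n(\R)/\SL_n(\Z)$ by a diagonal matrix $a$ equidistributes with error $O(\lambda(a)^{-\delta})$, where $\lambda(a)$ is the least fundamental weight of $a$ and $\delta>0$ is unspecified. We prove that for every $n\geq3$ one may take $\delta=1$, with no logarithmic loss, and that this is best possible. We also prove a polynomial rate for measures with smooth densities, at every base point, in the whole convergence cone and in every rank. For $n\geq 5$ this was known only for translates that expand a horospherical subgroup.
\end{abstract}
\maketitle

\section{Introduction}

The model for the questions in this paper is the family of closed horocycles on the modular surface. The horocycle of length $1/y$ equidistributes as $y\to0$ with error $O(y^{1/2})$, and Zagier \cite{Zagier} showed that the best exponent is governed by the zeros of the Riemann zeta function; see also Sarnak \cite{Sarnak}.

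In higher rank a closed horosphere can be translated in many directions, and most of them stretch one part of it while shrinking another. Mohammadi and Salehi Golsefidy \cite{MS} identified the cone of directions in which the translates nevertheless equidistribute. Dabbs, Kelly and Li \cite{DKL}, using the method of Kleinbock and Margulis \cite{KM}, showed that in the space of lattices the convergence has a polynomial rate.

Their work leaves two questions. The first is the true exponent. The second, which they raise explicitly, is whether a polynomial rate holds in the whole cone when the invariant measure on the horosphere is replaced by a smooth density; they obtain this in ranks two and three. We answer both questions.

\subsection{Statement of Results}
Let $n\geq3$, $G=\SL_n(\R)$, $\Gamma=\SL_n(\Z)$ and $X=G/\Gamma$. Let $U$ be the group of upper triangular unipotent matrices and $A$ the group of positive diagonal matrices in $G$. Write $m$ for the $G$-invariant probability measure on $X$, and $\mu$ for the $U$-invariant probability measure on $U\Gamma/\Gamma$. For $a=\diag(a_1,\dots,a_n)\in A$ put
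\[
\lambda_k(a)=a_1\cdots a_k,\qquad \lambda(a)=\min_{1\leq k<n}\lambda_k(a).
\]
The \emph{convergence cone} is $\{a:\lambda(a)>1\}$. The main theorem of \cite{DKL} says that $a\mu(\vp)-m(\vp)=O_\vp(\lambda(a)^{-\delta})$ for all $\vp\in C_c^\infty(X)$ and some $\delta=\delta(n)>0$.

We view $x\in X$ as a lattice in $\R^n$. Its height is $\htt(x)=\max_\Delta\|\Delta\|^{-1}\geq1$, where $\Delta$ runs over the primitive sublattices of $x$ of all ranks $0,\dots,n$, and $\|\Delta\|$ is the covolume. For smooth $\vp$ on $X$ set
\[
\|\vp\|_{C^\ell}=\max_D\sup_X|D\vp|,\qquad \mS_\ell(\vp)=\max_D\sup_X\frac{|D\vp|}{\htt^{5/4}}\leq\|\vp\|_{C^\ell},
\]
where $D$ runs over the monomials of degree at most $\ell$ in a fixed basis of $\lieg=\mathfrak{sl}_n(\R)$.

\begin{thm}\label{main1}
There are $\ell$ and $C$, depending only on $n$, such that for every smooth $\vp$ with $\mS_\ell(\vp)<\infty$ and every $a\in A$ with $\lambda(a)\geq1$,
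\[
\Big|\int_X\vp(az)\,d\mu(z)-\int_X\vp\,dm\Big|\leq C\,\mS_\ell(\vp)\,\lambda(a)^{-1}.
\]
The same holds for any $U$-invariant probability measure $\nu$ in place of $\mu$, with $C\int\htt^{3/2}d\nu$ in place of $C$, provided this integral is finite.
\end{thm}

For bounded $\vp$ the range $\lambda(a)<1$ is trivial, so the main theorem of \cite{DKL} holds with $\delta=1$. In contrast with the modular surface, there is no room for improvement, whatever the location of the zeros of zeta. Throughout the paper
\[
b_t=\diag(e^t,1,\dots,1,e^{-t}).
\]

\begin{thm}\label{sharp}
There is $\vp\in C_c^\infty(X)$ such that
\[
\liminf_{t\to\infty}\ \lambda(g_t)\,\Big|\int_X\vp(g_tz)\,d\mu(z)-\int_X\vp\,dm\Big|>0
\]
for $g_t=b_t$. The same holds for every flow $g_t=\diag(e^{\theta_1t},\dots,e^{\theta_nt})$ in $A$ for which $\min_{k<n}(\theta_1+\dots+\theta_k)$ is positive and is attained at a single $k$, with $2\leq k\leq n-2$.
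\end{thm}

For $n\geq4$ the latter flows fill a nonempty open set of directions.

For a proper subset $E\subset\{1,\dots,n-1\}$ let $Q_E$ be the group generated by $U$ and the root subgroups in the positions $(k+1,k)$, $k\in E$. Let $\mu_E$ be the invariant probability measure on $Q_E\Gamma/\Gamma$. The following improves the case of \cite[Theorem 3]{DKL} in which the limit is $m$.

\begin{cor}\label{corE}
For all $a\in A$ we have $|a\mu_E(\vp)-m(\vp)|\ll_n\|\vp\|_{C^\ell}\big(\min_{k\notin E}\lambda_k(a)\big)^{-1}$.
\end{cor}

Our last result concerns absolutely continuous densities.

\begin{thm}\label{main3}
There are $\delta>0$ and $\ell$, depending only on $n$, such that for all $f\in C_c^\infty(U)$, all smooth $\vp$ with $\|\vp\|_{C^\ell}<\infty$, all $x\in X$ and all $a\in A$,
\begin{equation}\label{dens}
\Big|\int_Uf(u)\vp(aux)\,du-\int_Uf\int_X\vp\,dm\Big|\ll_{n,f}\|\vp\|_{C^\ell}\,\htt(x)\,\lambda(a)^{-\delta}.
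\end{equation}
\end{thm}

For $n=3,4$ this is \cite[Corollary 1]{DKL}. For $n\geq5$ the convergence cone contains flows which expand no horospherical subgroup of $G$ lying in $U$, such as $\diag(e^{6t},e^{7t},e^{-12t},e^{9t},e^{-10t})$ from \cite{MS}. For these, \eqref{dens} is an effective equidistribution statement for a non-horospherical unipotent group.

The exponent that we obtain in Theorem \ref{main3} is small. We show in \S\ref{pf1} that it can be taken to be $1$ on a subcone, but we do not determine its best value on the whole cone.

\subsection{Further Remarks and References}
Shi \cite{Shi} extended the results of \cite{DKL} to semisimple groups. His exponents are also unspecified, and for densities he requires an expanded horospherical subgroup. For flows in the closed Weyl chamber, explicit rates follow from the work of Edwards \cite{Edwards} and Oh \cite{Oh}. Dru\c{t}u and Peyerimhoff \cite{DP} give explicit rates for a different family of closed horospheres, along one singular ray.

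Polynomial rates for other non-horospherical groups are due to Lindenstrauss, Mohammadi and Wang \cite{LMW}, Yang \cite{Yang} and Lin \cite{Lin}, among others. As in those papers, we first show that the translated measure has almost full dimension and then apply an argument of Venkatesh \cite{Ve}. The use of submodularity for anisotropic boxes comes from B\'enard and He \cite{BH} and from \cite{Lin}. Our way of gaining dimension needs neither a closing lemma nor a projection theorem.

The height functions in \S\ref{nondiv} are variants of those of Eskin, Margulis and Mozes \cite{EMM} and of Benoist and Quint \cite{BQ}. Sharp contraction rates for such functions were introduced in \cite{KKLM}. Zhang \cite{Zhang} has recently used Benoist--Quint functions for a chain of subgroups to prove non-divergence in the whole expanding cone of a minimal horospherical subgroup.

\subsection*{Organization of the paper}
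Section \ref{closed} treats invariant measures and contains the proofs of Theorems \ref{main1} and \ref{sharp} and of Corollary \ref{corE}. Section \ref{densities} proves Theorem \ref{main3}.

\section{Translates of horospherical measures}\label{closed}

\subsection{An overview of the method}
As in \cite{KM,DKL}, we factor $a$. We take $a=b_ta'$ with $e^t=\lambda(a)$. Since $\lambda_k(b_t)=e^t$ for every $k$, we have $\lambda(a')=1$. Let $N\subset U$ be the expanding horospherical subgroup of $b_t$, which consists of the matrices in $U$ whose off-diagonal entries lie in the first row or the last column. Put
\[
I_t(f,\vp,x)=\int_Nf(h)\vp(b_thx)\,dh .
\]
We show that $I_t\ll\htt(x)^{3/2}e^{-t}$ when $m(\vp)=0$, and that $\htt^{3/2}$ has bounded integral against $a'\mu$.

The difficulty is the exponent $3/2$. The spectrum of $X$ gives the rate $e^{-t}$ with a large power of $\htt(x)$, which cannot be integrated. A stopping time argument gives a small power of $\htt(x)$ but loses $e^{\e t}$. The two estimates can be combined because $e^tI_t$ converges at an exponential rate.

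Implied constants depend on $n$, and on any compact sets and parameters $\e$ that have been fixed. The letters $C$ and $\ell$ denote constants depending only on $n$, which may increase from one statement to the next. We write $K=\mathrm{SO}(n)$, $E_{ij}$ for the matrix units, $H_{ij}=E_{ii}-E_{jj}$ and $u_{ij}(r)=1+rE_{ij}$. A sublattice of rank $k$ is identified with the wedge of a basis in $\bigwedge^k\R^n$.

We use the following standard facts; see \cite{EMM}. The function $\htt$ is proper and lies in $L^p(m)$ for $p<n$. A fixed ball of $\R^n$ contains $O(\htt(x))$ points of $x$. If $\Delta\vee\Delta'$ denotes the primitive hull of $\Delta+\Delta'$, then
\begin{equation}\label{submod}
\|\Delta\cap\Delta'\|\,\|\Delta\vee\Delta'\|\leq\|\Delta\|\,\|\Delta'\|.
\end{equation}
By reduction theory, the map $g\mapsto gx$ is at most $O(\htt(x)^C)$-to-one on a fixed compact subset of $G$.

Let $\rho_i=\frac{n+1}2-i$, and define $H(g)\in\R^n$ by $g\in K\exp(\diag H(g))U$. For $\gamma\in\R^n$ the spherical function
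\[
\Xi_\gamma(g)=\int_Ke^{\langle\gamma-\rho,H(gk)\rangle}dk
\]
defines a character of the convolution algebra of compactly supported bi-$K$-invariant measures. Harish-Chandra's bounds \cite[Proposition 7.15]{Knapp} give
\begin{equation}\label{HC}
\Xi_\gamma(b_{\pm t})\ll(1+t)^C\exp\big((\max_i\gamma_i-\min_i\gamma_i-n+1)t\big)\qquad(t\geq0).
\end{equation}

\subsection{Effective equidistribution of expanding horospheres}
Let $\|\cdot\|_\ell$ be the $L^2$-Sobolev norm of order $\ell$, and let $\eta_0=1/(n^2+1)$.

\begin{prop}\label{coeff}
Let $v,w\in L^2(X)$ have mean zero and finite Sobolev norms of order $\ell$. Then $c(t)=\int v(b_tx)\overline{w(x)}\,dm(x)$ satisfies
\[
|e^{t+1}c(t+1)-e^tc(t)|\ll e^{-\eta_0t}\|v\|_\ell\|w\|_\ell\qquad(t\geq0).
\]
In particular $c(t)\ll e^{-t}\|v\|_\ell\|w\|_\ell$.
\end{prop}

\begin{proof}
The space $L^2(X)$ embeds in the automorphic $L^2$-space of $\GL_n$ over $\mathbb Q$. We use three theorems about the latter.
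\begin{enumerate}
\item It is a direct integral of representations induced from unitary twists of $\sigma_1\otimes\dots\otimes\sigma_r$, where $\sigma_j$ lies in the discrete spectrum of $\GL_{n_j}$ and $\sum n_j=n$ \cite{Langlands}.
\item Each $\sigma_j$ is a quotient of the representation induced from $\bigotimes_{i=0}^{d-1}\varrho\,|\det|^{(d-1)/2-i}$, where $n_j=kd$ and $\varrho$ is unitary and cuspidal on $\GL_k$ \cite{MW}.
\item The archimedean component of $\varrho$ is induced from a tempered representation twisted by real exponents of absolute value at most $\frac12-\frac1{k^2+1}$ \cite{LRS,MuS}.
\end{enumerate}
By the Cauchy--Schwarz inequality it suffices to prove the estimate, with a uniform constant, for $c(t)=\langle\pi(b_{-t})v,w\rangle$ in each archimedean component $\pi$. If some $d\geq n-1$, then $k=1$. The case $d=n$ contributes only the constants. Two cases remain.

\emph{Case 1: $d\leq n-2$ for every $j$.} Then $\pi$ is a subquotient of a representation induced from a tempered one twisted by $\gamma\in\R^n$, with $|\gamma_i|\leq\frac{n-2}2-\eta_0$. Hence each $K$-finite matrix coefficient of $\pi$ is $O(\Xi_\gamma)$ \cite[Proposition 7.14]{Knapp}; the sign convention for $\gamma$ is immaterial.

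We make this uniform by the argument of \cite{CHH}. Let $h$ be a compactly supported measure on $G$ with $|h|\leq h_0$, where $h_0$ is bi-$K$-invariant. By the spectral theorem,
\[
\|\pi(h)\|^2=\sup_{v\ K\text{-finite}}\ \lim_{j\to\infty}\langle\pi(h^**h)^jv,v\rangle^{1/j}\leq h_0^*(\Xi_\gamma)\,h_0(\Xi_\gamma).
\]
The projection $P_\tau$ onto a $K$-type $\tau$ is given by a density on $K$ bounded by $(\dim\tau)^2$. So \eqref{HC} gives
\[
\|P_\tau\pi(b_{-t})P_{\tau'}\|\ll(\dim\tau\dim\tau')^2e^{-(1+\eta_0)t}.
\]
Since $\sum_\tau(\dim\tau)^2\|P_\tau v\|\ll\|v\|_\ell$, we obtain $c(t)\ll e^{-(1+\eta_0)t}\|v\|_\ell\|w\|_\ell$.

\emph{Case 2: some $d=n-1$.} Then $\pi$ is induced from a unitary character of the stabilizer of a line. It acts on the even, or the odd, functions on $\R^n\setminus\{0\}$ that are homogeneous of degree $-n/2+i\tau$, for some $\tau\in\R$. The Casimir eigenvalue is a nonconstant affine function of $\tau^2$. Together with the Sobolev embedding on the sphere, this gives $(1+|\tau|)\|v\|_{C^1(S^{n-1})}\ll\|v\|_\ell$.

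Normalize $\|v\|_\ell=\|w\|_\ell=1$. The inner product may be computed on the cylinder $\R\times S^{n-2}$. Write $\omega=(y',y_n)\in S^{n-2}$ and $L=e^t$, and rescale the first coordinate by $L$. Up to a fixed constant factor,
\[
L\,c(t)=\int_{S^{n-2}}\int_\R v(s,y',y_n/L)\,\overline{w(s/L,y',y_n)}\,ds\,d\omega .
\]
With $R=|(s,y')|$ we have
\begin{align*}
v(s,y',y_n/L)-v(s,y',0)&\ll R^{-n/2}\min\big(1,(LR)^{-1}\big),\\
w(s/L,\omega)-w(0,\omega)&\ll\min(1,|s|/L).
\end{align*}
So the integrand differs from $v(s,y',0)\overline{w(0,\omega)}$ by $O\big(L^{-1/4}R^{-n/2}(R^{-1/4}+|s|^{1/4})\big)$. This is integrable, since $\frac n2+\frac14<n-1$ and $\frac n2-\frac14>1$. Hence $e^tc(t)$ is a constant plus $O(e^{-t/4})$.
\end{proof}

\begin{prop}\label{pointwise}
Let $f$ be smooth and supported in a fixed compact subset of $N$, and let $m(\vp)=0$. For $x\in X$ and $t\geq0$,
\[
|e^{t+1}I_{t+1}(f,\vp,x)-e^tI_t(f,\vp,x)|\ll\htt(x)^Ce^{-\eta_0t/2}\|f\|_{C^\ell}\mS_\ell(\vp).
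\]
\end{prop}

\begin{proof}
Normalize the two norms to be $1$. The left side is $e^t|I_t(f,\psi,x)|$, where $\psi(y)=e\,\vp(b_1y)-\vp(y)$.

Let $P^-$ be the parabolic subgroup opposite to $N$. Its Lie algebra $\mathfrak p^-$ is not expanded by $\Ad(b_t)$. Choose a real function $\omega\in C_c^\infty(\mathfrak p^-)$ with small support and integral one, whose moments of orders $1,\dots,J-1$ vanish. Let $\omega_r$ be its rescaling to scale $r\leq1$, with integral one. By Taylor's formula and the bound $\htt(b_thx)\ll e^t\htt(x)$,
\[
I_t(f,\psi,x)=\iint\omega_r(Z)f(h)\,\psi(b_t\exp(Z)hx)\,dZ\,dh+O\big(r^Je^{5t/4}\htt(x)^{5/4}\big),
\]
provided $\ell\geq J$.

The map $(Z,h)\mapsto\exp(Z)h$ is a diffeomorphism onto an open subset of $G$. So the double integral equals $\int\psi(b_ty)\overline{w(y)}\,dm(y)$ for a smooth function $w$ on $X$. If $\ell_0$ is the order in Proposition \ref{coeff}, then $\|w\|_{\ell_0}\ll r^{-C_0}\htt(x)^C$, with $C_0$ independent of $J$. Also $\|\vp\|_{\ell_0}\ll1$, because $\htt^{5/4}\in L^2(m)$.

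Apply Proposition \ref{coeff} to $\vp$ and $w-m(w)$. It bounds $e^t$ times the double integral by $O(e^{-\eta_0t}r^{-C_0}\htt(x)^C)$. Now take $r=e^{-\eta_0t/(2C_0)}$, and $J$ so large that $r^J\leq e^{-3t}$.
\end{proof}

\subsection{Quantitative non-divergence}\label{nondiv}
Fix a compact set $B\subset N$ of Haar measure one.

\begin{lem}\label{drift}
For every $\e>0$ there are $\tau,Y\geq1$ and a function $V\geq1$ on $X$, with $V\asymp\htt^{5/4}$, such that
\[
\int_BV(b_\tau hx)\,dh\leq e^{-(1-\e)\tau}V(x)\qquad\text{whenever }V(x)>Y.
\]
\end{lem}

\begin{proof}
Put $s=5/4$, and let $v\in\bigwedge^k\R^n$ be nonzero and decomposable, with $0<k<n$. Write $h\in B$ as $pk'$, with $p\in P^-$ and $k'\in K$. The elements $b_tpb_{-t}$ are bounded, $K\cap P^-$ commutes with $b_t$, and the image of $dh$ in $(K\cap P^-)\backslash K$ has bounded density. Hence
\[
\int_B\|b_thv\|^{-s}dh\ll\int_K\|b_tk'v\|^{-s}dk'=\Xi_\gamma(b_t)\|v\|^{-s},
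\]
where $\gamma=(\rho_1-s,\dots,\rho_k-s,\rho_{k+1},\dots,\rho_n)$. The entries of $\gamma$ lie in $[\rho_n,\rho_2]$ if $k\leq n-2$, and in $[\rho_{n-1}-s,\rho_1-s]$ if $k=n-1$. Both intervals have length $n-2$. By \eqref{HC} we can fix $\tau$ such that
\[
\int_B\|b_\tau hv\|^{-s}dh\leq\tfrac1ne^{-(1-\e)\tau}\|v\|^{-s}.
\]

Let $L\geq1$ bound the norms of $(b_\tau h)^{\pm1}$, $h\in B$, on all exterior powers. Put $c_k=\kappa^{k(n-k)}$ with $0<\kappa<L^{-2}$, and note that
\begin{equation}\label{convex}
c_{k-j}\,c_{k+j}\geq\kappa^{-2}c_k^2\qquad(j\geq1).
\end{equation}
Define $F(x)=\max_\Delta c_{\mathrm{rk}\,\Delta}/\|\Delta\|$ and $V=F^s$.

Suppose $F(x)>L^2$. Call $\Delta$ a candidate if $c_{\mathrm{rk}\,\Delta}/\|\Delta\|\geq L^{-2}F(x)$. Candidates have rank different from $0$ and $n$, and the maximum defining $F(b_\tau hx)$ is attained at the image of a candidate. By \eqref{submod} and \eqref{convex}, two distinct candidates of the same rank would give $F(x)^2\geq\kappa^{-2}L^{-4}F(x)^2$, which is absurd. So there are fewer than $n$ candidates. Summing over them proves the lemma, with $Y=L^{2s}$.
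\end{proof}

\begin{lem}\label{sl2}
Let $i<j$, $d_t=\exp(tH_{ij})$ and $u_r=u_{ij}(r)$. For all $x\in X$ and $t\geq0$,
\[
\int_0^1\htt(d_tu_rx)^{3/2}dr\ll\htt(x)^{3/2}.
\]
\end{lem}

\begin{proof}
Let $S$ be the copy of $\SL_2(\R)$ in rows and columns $i,j$. Each $\bigwedge^k\R^n$ is the orthogonal sum of its $S$-fixed vectors and of copies of the standard representation. Write $v=v_0+v_1$ accordingly. For a unit vector $w\in\R^2$,
\[
\int_0^1\|d_\tau u_rw\|^{-3/2}dr\ll\int_0^1(e^\tau r+e^{-\tau})^{-3/2}dr\ll e^{-\tau/2}.
\]
So we can fix $\tau\geq1$ such that $\int_0^1\|d_\tau u_rv_1\|^{-3/2}dr\leq\frac1{2n}\|v_1\|^{-3/2}$ for all $v_1\neq0$. Let $L$ bound the norms of $(d_\tau u_r)^{\pm1}$ for $r\in[0,1]$.

For $F\geq1$ put $\|v\|_F=\max(\|v_0\|,F\|v_1\|)$. Let $g_\theta=d_{\log F}k_\theta$, where $k_\theta\in S$ is the rotation by $\theta$. Then $\|g_\theta v\|\leq\sqrt2\|v\|_F$ for all $\theta$. The squared norm of the part of $k_\theta v_1$ expanded by $d_t$ is a nonnegative quadratic form in $(\cos\theta,\sin\theta)$, of trace $\|v_1\|^2$. Hence $\|g_\theta v\|\geq\|v\|_F/3$ for at least two thirds of all $\theta$. Applying \eqref{submod} to $g_\theta\Delta$ and $g_\theta\Delta'$ for a suitable $\theta$ gives
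\begin{equation}\label{submodF}
\|\Delta\cap\Delta'\|_F\,\|\Delta\vee\Delta'\|_F\leq18\,\|\Delta\|_F\|\Delta'\|_F .
\end{equation}

Put $c_k=\kappa^{k(n-k)}/\htt(x)$ with $\kappa=(5L^2)^{-1}$; these numbers satisfy \eqref{convex}. For $y\in Sx$ let $F(y)$ be the least $F\geq1$ such that $\|\Delta\|_F\geq c_{\mathrm{rk}\,\Delta}$ for all primitive $\Delta\subset y$. Equivalently,
\[
F(y)=\max\big(\{1\}\cup\{c_{\mathrm{rk}\,\Delta}/\|\Delta_1\|:\ \|\Delta_0\|<c_{\mathrm{rk}\,\Delta}\}\big).
\]
Then $F(x)=1$, the function $F$ is finite on $Sx$, and $\htt(y)\ll\htt(x)F(y)$.

Suppose $F=F(y)>L^2$. The value $F(d_\tau u_ry)$ is attained at the image of some $\Delta$ with $\|\Delta_0\|<c_{\mathrm{rk}\,\Delta}$ and $\|\Delta\|_F\leq L^2c_{\mathrm{rk}\,\Delta}$. By \eqref{submodF} and \eqref{convex}, two such $\Delta$ of the same rank would give $\kappa^{-2}\leq18L^4$, which is false. So there are fewer than $n$ of them. Taking into account the case $F(y)\leq L^2$, we get for every $y\in Sx$
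\[
\int_0^1F(d_\tau u_ry)^{3/2}dr\leq\tfrac12F(y)^{3/2}+L^{9/2}.
\]

Iterating $p$ times gives $\E\,\htt(d_{p\tau}u_Rx)^{3/2}\ll\htt(x)^{3/2}$. Here $R=\sum_{q=0}^{p-1}e^{-2q\tau}r_q\in[0,2]$, and the $r_q$ are independent and uniform in $[0,1]$. Apply this to $u_rx$ in place of $x$ and integrate over $r\in[-2,1]$. The lemma follows for $t=p\tau$, and hence for all $t$.
\end{proof}

\begin{prop}\label{moment}
Fix a compact set $\Omega\subset U$. If $\lambda(a)\geq1$, then for all $x\in X$
\[
\int_\Omega\htt(aux)^{3/2}du\ll\htt(x)^{3/2}.
\]
\end{prop}

\begin{proof}
We induct on the number of entries of $a$ different from $1$. The case $a=1$ is clear. Otherwise the first such entry exceeds $1$ and the last is less than $1$. So there are $i<j$ with $a_i>1>a_j$ and $a_k=1$ for $i<k<j$.

Write $a=\exp(tH_{ij})a'$ with $e^t=\min(a_i,1/a_j)$. Then $a_i'\geq1\geq a_j'$, and at least one of these entries equals $1$. For $i\leq k<j$ the number $\lambda_k(a')$ equals $\lambda_{i-1}(a)$ or $\lambda_j(a)$, where $\lambda_0=\lambda_n=1$. Thus $\lambda(a')\geq1$.

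Substitute $u_{ij}(ra_j'/a_i')u$ for $u$ and average over $r\in[0,1]$. With $\Omega'=u_{ij}([-1,0])\Omega$, Lemma \ref{sl2} gives
\begin{align*}
\int_\Omega\htt(aux)^{3/2}du&\leq\int_{\Omega'}\int_0^1\htt\big(\exp(tH_{ij})u_{ij}(r)a'ux\big)^{3/2}dr\,du\\
&\ll\int_{\Omega'}\htt(a'ux)^{3/2}du.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{pf1}

\begin{prop}\label{key}
Let $f$ be smooth and supported in a fixed compact set $\Omega\subset N$, and let $m(\vp)=0$. For $x\in X$ and $t\geq0$,
\[
|I_t(f,\vp,x)|\ll\htt(x)^{3/2}e^{-t}\|f\|_{C^\ell}\mS_\ell(\vp).
\]
\end{prop}

\begin{proof}
Normalize the two norms to be $1$. Summing Proposition \ref{pointwise} shows that
\begin{equation}\label{compact}
I_t\ll e^{-t}\quad\text{uniformly for $x$ in a compact set.}
\end{equation}
We claim that for every $\e\in(0,1)$ and all $x\in X$,
\begin{equation}\label{eps}
I_t\ll_\e\htt(x)^{5/4}e^{-(1-2\e)t}.
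\end{equation}
This implies the proposition. Indeed, let $t_0=(2C/\eta_0)\log\htt(x)$, with $C$ from Proposition \ref{pointwise}, and let $\e=\eta_0/(16C)$. For $t\leq t_0+1$, \eqref{eps} gives $e^tI_t\ll\htt(x)^{3/2}$. For larger $t$, Proposition \ref{pointwise} gives $e^tI_t=e^{t'}I_{t'}+O(1)$ for some $t'\in[t_0,t_0+1]$.

To prove \eqref{eps}, take $\tau,Y,V$ from Lemma \ref{drift}. Put $\vartheta=e^{-(1-\e)\tau}$ and $y_i(h)=b_{i\tau}hx$. Fix $\xi\in C_c^\infty(N)$ with integral one. Let $\Omega'\subset N$ be a compact set containing $\Omega$ and all the sets $b_{-s}(\operatorname{supp}\xi)^{-1}b_s\,\Omega$, $s\geq0$. For a large constant $Y'$ let
\[
\Omega_j=\{h\in\Omega':V(y_i(h))>Y'\text{ for }0\leq i<j\}.
\]
We first show that
\begin{equation}\label{survive}
\int_{\Omega_j}V(y_j(h))\,dh\ll\vartheta^jV(x).
\end{equation}

Let $h_1,h_2,\dots$ be independent and uniform in $B$. For $h\in N$ put $z_0=hx$ and $z_i=b_\tau h_iz_{i-1}$. Then $z_i=y_i(g_ih)$, where
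\[
g_i=(b_{-(i-1)\tau}h_ib_{(i-1)\tau})\cdots(b_{-\tau}h_2b_\tau)h_1.
\]
Conjugation by $b_{-\tau}$ contracts $N$. So all possible values of the $g_i$ lie in one compact set $B^*$, and $y_i(g_jh)\in B^*z_i$ for $i\leq j$. If $Y'$ is large, the condition $g_jh\in\Omega_j$ therefore implies that $h\in(B^*)^{-1}\Omega'$ and that $V(z_i)>Y$ for all $i<j$. By Lemma \ref{drift}, the expectation of $V(z_j)$ on the latter event is at most $\vartheta^jV(hx)$. Substituting $g_jh$ for $h$ in the integral and taking expectations gives \eqref{survive}.

Now choose $\chi\in C_c^\infty(X)$, $0\leq\chi\leq1$, equal to $1$ on $\{V\leq Y''\}$, where the constant $Y''$ is much larger than $Y'$. With $J=\lfloor t/\tau\rfloor$, write $f=\sum_{j=0}^Jf_j$, where
\[
f_j=f\cdot(\chi\circ y_j)\prod_{i<j}(1-\chi\circ y_i)\quad(j<J),\qquad f_J=f\prod_{i<J}(1-\chi\circ y_i).
\]
Since $|\vp|\ll V$, \eqref{survive} gives $I_t(f_J,\vp,x)\ll\vartheta^JV(x)$.

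For $j<J$, the invariance of Haar measure gives
\[
I_t(f_j,\vp,x)=\int_NI_{t-j\tau}\big(f_{j,h},\vp,y_j(h)\big)\,dh,\qquad f_{j,h}(h')=\xi(h')f_j(b_{-j\tau}h'b_{j\tau}h).
\]
For $i\leq j$ we have $y_i(b_{-j\tau}h'b_{j\tau}h)=b_{-(j-i)\tau}h'b_{(j-i)\tau}\,y_i(h)$, and this conjugation does not expand $h'$. It follows that $\|f_{j,h}\|_{C^\ell}\ll(j+1)^\ell$. It also follows that $f_{j,h}=0$ unless $h\in\Omega_j$ and $y_j(h)$ lies in a fixed compact set. By \eqref{compact}, \eqref{survive} and $V\geq1$,
\[
I_t(f_j,\vp,x)\ll(j+1)^\ell e^{-(t-j\tau)}\vartheta^jV(x)\leq(j+1)^\ell e^{-(1-\e)t}V(x).
\]
Summing over $j$ proves \eqref{eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\nu$ be a $U$-invariant probability measure. We may assume $m(\vp)=0$. Write $a=b_ta'$ with $e^t=\lambda(a)$, and fix $\xi\in C_c^\infty(N)$ with integral one. The measure $a'\nu$ is $N$-invariant, so Proposition \ref{key} gives
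\[
|a\nu(\vp)|=\Big|\int I_t(\xi,\vp,a'z)\,d\nu(z)\Big|\ll e^{-t}\mS_\ell(\vp)\int\htt(a'z)^{3/2}d\nu(z).
\]
In the last integral replace $z$ by $uz$, and average over $u$ in a fixed compact subset of $U$ of measure one. Since $\lambda(a')=1$, Proposition \ref{moment} bounds the result by $O(\int\htt^{3/2}d\nu)$. The measure $\mu$ has compact support, so both assertions follow.
\end{proof}

The same argument applies to densities when $a'$ contracts no direction in $N$. This is the case when $\lambda(a)\geq1$, and $a_1\geq\lambda(a)a_i$ and $a_i\geq\lambda(a)a_n$ for $1<i<n$. We then have
\[
\int_Uf(u)\vp(aux)\,du=\int_UI_t(f_u,\vp,a'ux)\,du,\qquad f_u(h)=\xi(h)f(a'^{-1}ha'u).
\]
The $f_u$ are bounded in $C^\ell$ and vanish for $u$ outside a compact set. So for such $a$ the left side of \eqref{dens} is $O_f(\mS_\ell(\vp)\htt(x)^{3/2}\lambda(a)^{-1})$.

\begin{proof}[Proof of Corollary \ref{corE}]
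Choose $c_j\in A$ with $\lambda_k(c_j)=1$ for $k\notin E$, and $\lambda_k(c_j)\to\infty$ for $k\in E$. By \cite[Theorem 1]{MS}, $c_j\mu\to\mu_E$. For large $j$ we have $\lambda(ac_j)=\min_{k\notin E}\lambda_k(a)$. If this is less than $1$ there is nothing to prove. Otherwise apply Theorem \ref{main1} to $ac_j$ and let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Choose $F_0\in C_c^\infty(-1,1)$ with $F_0(0)=\int F_0=1$, and let
\[
\Phi(x)=\sum_{v\in x\setminus\{0\}}\ \prod_{i=1}^nF_0(v_i).
\]
Siegel's formula gives $m(\Phi)=1$. Group the vectors of $\Z^n$ according to their last nonzero coordinate, say the $k$-th, and integrate successively in the entries $u_{1k},\dots,u_{k-1,k}\in[0,1]$. This gives
\[
a\mu(\Phi)=\sum_{k=1}^n\lambda_{k-1}(a)^{-1}\sum_{q\neq0}F_0(a_kq).
\]
The inner sum vanishes if $a_k\geq1$. If $a_k<1$, Poisson summation shows that it equals $a_k^{-1}-1+O_p(a_k^p)$ for every $p$. Hence, along each flow in the theorem,
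\[
g_t\mu(\Phi)=\sum_{k:\,\theta_k<0}\big(\lambda_k(g_t)^{-1}-\lambda_{k-1}(g_t)^{-1}\big)+o\big(\lambda(g_t)^{-1}\big).
\]
For $b_t$ the sum is $1-e^{-t}$. For the other flows we have $\theta_n<0<\theta_1$, and $\theta_k<0<\theta_{k+1}$ at the minimizing index $k$. So the sum is $1+(1+o(1))\lambda(g_t)^{-1}$. In all cases
\[
\lambda(g_t)\,|g_t\mu(\Phi)-m(\Phi)|\to1.
\]

It remains to truncate $\Phi$. Each derivative of $\Phi$ is $O(\htt)$. Let $\chi_Y$ be the convolution of the indicator function of $\{\htt\leq Y\}$ with a fixed bump function of integral one on $G$. Its derivatives are bounded uniformly in $Y$, so $\mS_\ell((1-\chi_Y)\Phi)\ll Y^{-1/4}$. By Theorem \ref{main1}, the function $\vp=\chi_Y\Phi$ has the required property when $Y$ is large. \qed

\section{Translates of absolutely continuous measures}\label{densities}

\subsection{An overview of the method}
Fix $x\in X$ and $a\in A$. We may assume that $T=\log\lambda(a)$ is large. Let
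\[
\mT=\{(1,j):a_j\leq1\}\cup\{(i,n):a_i>1\}.
\]
Since $a_1\geq e^T$ and $a_n\leq e^{-T}$, every $(i,j)\in\mT$ satisfies $i<j$, $a_i>1\geq a_j$ and $a_i/a_j\geq e^T$. As a graph on $\{1,\dots,n\}$, $\mT$ is a tree of diameter at most three. Let $\lieh$ be the span of the $E_{ij}$ with $(i,j)\in\mT$. The product of any two elements of $\lieh$ is zero.

The translated measure is smooth along $\lieh$, although $\lieh$ is in general not horospherical. We compare the masses of small boxes with their volumes. Pulling back along an edge of $\mT$ allows us to enlarge a box in certain directions at almost no cost. Since $\mT$ is connected, this gain spreads to all directions. By repeating the argument we pass from a small scale to a coarse one, where the trivial bound suffices.

Let $f_0$ be the probability density on $U$ proportional to $\|u\|^{-p}$, where $p$ is large in terms of $n$. Then $f_0(u'u)\asymp f_0(u)$ for $u'$ in a compact set. Let $\nu$ be the image of $f_0(u)\,du$ under $u\mapsto aux$, and let
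\[
\mN=\{c\nu:\ c\in A,\ \max_i|\log c_i|\leq T/n\}.
\]

\begin{lem}\label{family}
Every $\nu'\in\mN$ satisfies $\int\htt\,d\nu'\ll\htt(x)$. Moreover $\exp(Z)\nu'\leq C\nu'$ for all $Z\in\lieh$ with entries in $[-1,1]$.
\end{lem}

\begin{proof}
Let $\nu'=c\nu$. Then $\lambda(ca)\geq1$, and $ca$ contracts no direction in $\lieh$. The second assertion follows from this and the quasi-invariance of $f_0$. For the first, let $\Omega\subset U$ be a compact set of measure one. Proposition \ref{moment} gives
\[
\int_\Omega\htt(cau'ux)\,du'\ll\htt(ux)\ll\|u\|^C\htt(x).
\]
Integrate this against $f_0(u)\,du$ and use $f_0(u'u)\asymp f_0(u)$.
\end{proof}

\subsection{Masses of boxes}
Let $M$ be large, and let $B_\lieg$ be the unit ball of $\lieg$. A symmetric compact convex set $Q\subset\lieg$ is \emph{admissible} if $e^{-13M}B_\lieg\subset Q\subset e^{-8M}B_\lieg$. We write $|Q|$ for its volume. For $Z,Z'=O(e^{-8M})$ we have
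\begin{equation}\label{BCH}
\exp Z\exp Z'=\exp\big(Z+Z'+O(e^{-16M})\big),
\end{equation}
and the error term lies in $\frac14Q$ for every admissible $Q$.

Lift $\nu'\in\mN$ to a right $\Gamma$-invariant measure $\tilde\nu'$ on $G$. For $y=g\Gamma$ in the support of $\nu'$ put
\[
[Q](y)=\tilde\nu'(\exp(Q)g),\qquad d_{\nu'}(y,Q)=\log\frac{[Q](y)}{|Q|}.
\]
We shall use unfolding in the following form. Consider a nonnegative function on $G^k$ that is invariant under the diagonal right action of $\Gamma$, and a product of right $\Gamma$-invariant measures. The integral over $G^k/\Gamma$ can be computed by restricting any one of the variables to a fundamental domain.

Let $\mB$ be the basis of $\lieg$ formed by all $E_{kl}$, $k\neq l$, and the $H_{ij}$, $(i,j)\in\mT$. For $q\in\R^\mB$ let $Q(q)$ be the box whose coordinate at $\beta\in\mB$ is bounded by $e^{q_\beta}$. We abbreviate $d_{\nu'}(y,Q(q))$ to $d_{\nu'}(y,q)$. A real number is identified with the corresponding constant vector, and $\|q\|$ is the maximum norm.

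\begin{lem}\label{boxes}
Let $\nu'\in\mN$, and let all the sets below be admissible.
\begin{enumerate}
\item If $Q\subset Q'$, then $\int[Q']/[Q]\,d\nu'\ll|Q'|/|Q|$.
\item If $Q_1,Q_2\subset Q^+$ and $Q_1\cap Q_2\subset RQ^-$ with $R\geq1$, then
\[
\int\frac{[Q_1]\,[Q_2]}{[Q^-]\,[5Q^+]}\,d\nu'\ll R^{\dim G}.
\]
\item If $Q=Q(q)$ and $Q'=Q(q')$, where $q\leq q'$ differ only on $\mB\cap\lieh$, then $[Q]/|Q|\ll[3Q']/|Q'|$.
\end{enumerate}
\end{lem}

\begin{proof}
A symmetric convex set $Q'$ of diameter $O(e^{-8M})$ is covered by $O(|Q+Q'|/|Q|)$ translates $Z+\frac14Q$ with $Z\in Q'$. By \eqref{BCH}, each piece $\exp(Z+\frac14Q)g_0$ is contained in $\exp(Q)g$ for every $g$ in that piece. Therefore
\begin{equation}\label{cover}
\int_{\exp(Q')g_0}\frac{d\tilde\nu'(g)}{\tilde\nu'(\exp(Q)g)}\ll\frac{|Q+Q'|}{|Q|}.
\end{equation}
Part (1) follows from this by unfolding.

The integral in (2) runs over triples $(g,g_1,g_2)$ with $g_i\in\exp(Q_i)g$. For such triples, $g_2\in\exp(3Q^+)g_1$ and $[5Q^+](g\Gamma)\geq[3Q^+](g_1\Gamma)$. Given $g_1$ and $g_2$, all possible $g$ lie in a single right translate of $\exp(3(Q_1\cap Q_2))$. So by \eqref{cover}, the integral of $1/[Q^-]$ over $g$ is $O(R^{\dim G})$. The integral over $g_2$ then cancels the denominator $[3Q^+](g_1\Gamma)$, and the integral over $g_1$ in a fundamental domain is $1$.

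For (3), choose $\gg|Q'|/|Q|$ points $Z\in\lieh\cap Q'$ whose differences lie outside $3Q$. The sets $\exp(Z)\exp(Q)g$ are disjoint and lie in $\exp(3Q')g$. By Lemma \ref{family}, each has mass $\gg[Q](g\Gamma)$.
\end{proof}

Fix $\eta\in(0,1/20)$. For random variables $\zeta,\zeta'$ write $\zeta\preceq\zeta'$ if $\E\,e^{\sigma(\zeta-\zeta')}\leq C'$, for some constants $\sigma,C'>0$ depending only on $n$ and $\eta$. By H\"older's inequality, a bounded number of such relations can be added or chained. By Jensen's inequality, a uniform family of them can be averaged over a parameter. They absorb bounded additive terms, and they survive a change of probability measure with bounded density. \emph{In the rest of this section the constants in $O(\cdot)$ do not depend on $\eta$.}

Suppose that $y$ has law $\nu'$, and drop $\nu'$ and $y$ from the notation. Lemma \ref{boxes}(1) gives
\begin{equation}\label{P1}
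d(Q')\preceq d(Q)\leq d(Q')+\log(|Q'|/|Q|)\qquad(Q\subset Q').
\end{equation}
In particular, bounded dilations of $Q$ are negligible. Together with the rest of Lemma \ref{boxes}, this yields
\begin{align}
&d(q)\preceq d(q')+O(\|q-q'\|),\label{P2}\\
&d(q)+d(q')\preceq d(\max(q,q'))+d(\min(q,q')),\label{P3}\\
&d(q)\preceq d(q')\quad\text{if $q\leq q'$ differ only on }\mB\cap\lieh.\label{P4}
\end{align}

Put $t=\eta M$, and define the average over scales
\[
D^M_{\nu'}(y,z)=\frac1M\int_{10M}^{11M}d_{\nu'}(y,z-s)\,ds\qquad(z\in\R^\mB).
\]
All boxes in the next two lemmas have exponents in $[-12M,-9M]$. So they and their bounded dilates are admissible when $M$ is large.

The next lemma says that $D$ is almost concave. It is an approximate form of a principle of discrete convex analysis: a submodular function that is linear along the constant vectors is convex \cite{Murota}.

\begin{lem}\label{concave}
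Let $y$ have law $\nu'\in\mN$, and write $D(z)=D^M_{\nu'}(y,z)$. If $\|z\|,\|w\|\leq3t$, then
\[
D(z+w)+D(z-w)\preceq2D(z)+O(\eta t).
\]
\end{lem}

\begin{proof}
Let $\Psi(w)$ denote the left side. By \eqref{P3}, $\Psi(w)\preceq\Psi(|w|)$, where the absolute value is taken in each coordinate. For a number $0\leq\theta\leq\|w\|$,
\[
\Psi(w-\theta)-\Psi(w)=\frac1M\Big(\int_{11M}^{11M+\theta}-\int_{10M}^{10M+\theta}\Big)\big(d(z+w-s)-d(z-w+\theta-s)\big)\,ds .
\]
So \eqref{P2} gives $\Psi(w)\preceq\Psi(w-\theta)+O(\|w\|^2/M)$.

Combining the two estimates, we get $\Psi(w)\preceq\Psi(w')+O(\|w\|^2/M)$, where $w'=|w|-\|w\|/2$ has norm at most $\|w\|/2$. After $\lceil\log_2(1/\eta)\rceil$ such steps the norm is at most $3\eta t$, and the errors sum to $O(t^2/M)=O(\eta t)$. Now apply \eqref{P2}.
\end{proof}

\subsection{Gaining dimension}

\begin{lem}\label{move}
Let $(i,j)\in\mT$ and $c=\exp(-tH_{ij})$, and suppose that $\nu'$ and $\nu''=c\nu'$ lie in $\mN$. Let $y$ be a random point whose law is at most $C'\nu'$, where $C'$ depends only on $n$ and $\eta$. Let $r$ be uniform in $[0,1]$ and independent of $y$, and put $y'=u_{ij}(r)cy$.

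Then the law of $y'$ is at most $CC'\nu''$. Moreover, for every $z\in[0,t]^\mB$ there is $z'\in[0,t]^\mB$ such that
\[
D^M_{\nu'}(y,z)\preceq D^M_{\nu''}(y',z')+O(\eta t)
\]
and the following hold:
\begin{enumerate}
\item $z'\geq z/2$;
\item $z'$ equals $t$ at $E_{ij}$, $E_{ji}$ and $H_{ij}$;
\item $\min(z'_{E_{il}},z'_{E_{jl}})\geq\frac12\max(z_{E_{il}},z_{E_{jl}})$ for all $l\neq i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{family}, the joint law of $(y',r)$ is at most $CC'\,\nu''\otimes dr$. Define $\omega\in\Z^\mB$ by $[H_{ij},\beta]=\omega_\beta\beta$. Consider the pairs $(\beta^-,\beta^+)$ given by
\[
(E_{jl},E_{il}),\qquad(E_{li},E_{lj})\qquad(l\neq i,j),\qquad\text{and}\qquad(E_{ji},H_{ij}).
\]
The weights $(\omega_{\beta^-},\omega_{\beta^+})$ are $(-1,1)$ for the first two kinds and $(-2,0)$ for the last. Apart from $E_{ij}$, every basis element outside these pairs has weight zero. No $\beta^-$ lies in $\lieh$, because $a_i>1\geq a_j$.

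The map $\Ad(u_{ij}(r))$ fixes $\lieh$ pointwise. Modulo $\lieh$, it sends $\beta^-$ to $\beta^-\pm r\beta^+$ and fixes all other elements of $\mB$. Call a pair \emph{proper} if $\beta^+\notin\lieh$.

Let $p$ be equal to $z-t\omega$ on $\mB\setminus\lieh$ and to $3t$ on $\mB\cap\lieh$. Then $z-t\omega\leq p\leq3t$. Fix $s\in[10M,11M]$ and put $Q_r=\Ad(u_{ij}(r))Q(p-s)$. Conjugating by $c$, using \eqref{P4}, and then conjugating by $u_{ij}(r)$ and using Lemma \ref{family}, we find
\begin{equation}\label{step1}
d_{\nu'}(y,z-s)=d_{\nu''}(cy,z-t\omega-s)\preceq d_{\nu''}(cy,p-s)\preceq d_{\nu''}(y',Q_r).
\end{equation}

For each proper pair we have $p_{\beta^-}-p_{\beta^+}=z_{\beta^-}-z_{\beta^+}+2t\geq0$. Let $p^{\max}$ be obtained from $p$ by giving both members of each proper pair the value $p_{\beta^-}$. Define $p^{\min}$ likewise, with the value $p_{\beta^+}$. Put $Q^+=CQ(p^{\max}-s)$ and $Q^-=Q(p^{\min}-s)$. Then $|Q^+||Q^-|\asymp|Q_r|^2$, and
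\[
Q_r\subset Q^+,\qquad Q_r\cap Q_{r'}\subset C|r-r'|^{-1}Q^-.
\]
To see the second inclusion, let $Z\in Q_r\cap Q_{r'}$. For a proper pair, both $Z_{\beta^+}\mp rZ_{\beta^-}$ and $Z_{\beta^+}\mp r'Z_{\beta^-}$ are at most $\exp(p_{\beta^+}-s)$ in absolute value, which bounds $Z_{\beta^-}$ and $Z_{\beta^+}$. The other coordinates outside $\lieh$ are not changed by $\Ad(u_{ij}(r))$, and those in $\lieh$ are $O(e^{3t-s})$.

Let $W_r=[Q_r]/([Q^-][5Q^+])^{1/2}$, with masses taken for $\nu''$, and let $\sigma=1/(2\dim G)$. Lemma \ref{boxes}(2) and Jensen's inequality give $\int(W_rW_{r'})^\sigma d\nu''\ll|r-r'|^{-1/2}$. Integrating over $r$ and $r'$ shows that $\int\big(\int_0^1W_r^\sigma\,dr\big)^2d\nu''\ll1$. Hence
\begin{equation}\label{step2}
d_{\nu''}(y',Q_r)\preceq\tfrac12d_{\nu''}(y',p^{\max}-s)+\tfrac12d_{\nu''}(y',p^{\min}-s).
\end{equation}

Average \eqref{step1} and \eqref{step2} over $s$, and apply Lemma \ref{concave}. This gives the required inequality with $z^*=\frac12(p^{\max}+p^{\min})$ in place of $z'$. By \eqref{P1} it also holds for $z'=\min(z^*,t)$.

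Finally we compute $z^*$. On a proper pair of weights $(-1,1)$, both values equal $\frac12(z_{\beta^-}+z_{\beta^+})$. On the pair $(E_{ji},H_{ij})$, on every improper pair, and on $\mB\cap\lieh$, the values are at least $t$. Elsewhere $z^*=z$. Properties (1)--(3) follow.
\end{proof}

\begin{prop}\label{dimension}
Let $\kappa=8^{-n}$ and $M=\kappa T/(33n^2)$. For every $\e>0$ there is $\sigma'=\sigma'(n,\e)>0$ such that
\[
\nu\{y:d_\nu(y,-10M)>\e M\}\ll_\e\htt(x)\,e^{-\sigma'M}.
\]
\end{prop}

\begin{proof}
We choose $\eta$ in terms of $\e$ at the end, and we may assume that $M$ is large in terms of $\eta$. Let $y$ have law $\nu$.

Start from $z=0$ and apply Lemma \ref{move} to each edge of $\mT$ in turn, three times over. The first round gives the value $t$, at some stage, to each $H_{ij}$ and to each $E_{kl}$ with $k,l$ adjacent in $\mT$. If $k$ and $l$ are not adjacent, let $k'$ be the neighbour of $k$ on the path to $l$. By property (3), the edge $\{k,k'\}$ passes at least half of the value at $E_{k'l}$ to $E_{kl}$. Since $\mT$ has diameter at most three, every coordinate is reached within three rounds. Each step loses at most a factor $2$, so the final vector is at least $\kappa t$ in every coordinate.

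Let $M'=(1-\kappa\eta/11)M$. Then $-sM'\leq\kappa t-sM$ for $10\leq s\leq11$. By \eqref{P1}, the resulting measure $\nu'$ and random point $y'$ therefore satisfy
\[
D^M_\nu(y,0)\preceq D^{M'}_{\nu'}(y',0)+O(\eta^2M).
\]

Repeat this with $M_k=(1-\kappa\eta/11)^kM$, and stop at the first $k$ for which $M_k\leq\eta M$. The number of steps depends only on $n$ and $\eta$, and $\sum_kM_k\leq11M/(\kappa\eta)$. So the errors sum to $O(\eta M)$. The times $t$ used in all applications of Lemma \ref{move} sum to at most $3n\eta\sum_kM_k\leq T/n$. Thus every measure that occurs does lie in $\mN$.

Let $\nu^*$ and $y^*$ be the final measure and point. Since $g\mapsto gy^*$ is at most $O(\htt(y^*)^C)$-to-one on a compact set, every box at $y^*$ has mass $O(\htt(y^*)^C)$. Hence
\[
D^{M_k}_{\nu^*}(y^*,0)\leq C\log\htt(y^*)+O(\eta M).
\]
Lemma \ref{family} gives $\log\htt(y^*)\preceq\log\htt(x)$, and \eqref{P1} gives $d_\nu(y,-10M)\preceq D^M_\nu(y,0)$. Altogether,
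\[
d_\nu(y,-10M)\preceq C\log\htt(x)+C_1\eta M,
\]
where $C_1$ depends only on $n$. Choose $\eta$ with $C_1\eta\leq\e/2$. Decrease the constant $\sigma$ in the last relation so that $C\sigma\leq1$, and apply Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
We may assume that $m(\vp)=0$ and $\|\vp\|_{C^\ell}=1$. Take $M$ as in Proposition \ref{dimension}, let $R=e^{5M/2}\leq e^T$, and put
\[
\psi(y)=\frac1R\int_0^R\vp(u_{1n}(r)y)\,dr .
\]
We have $u_{1n}(r)a=a\,u_{1n}(ra_n/a_1)$ and $a_n/a_1\leq e^{-2T}$. So replacing $\vp$ by $\psi$ changes $\int f(u)\vp(aux)\,du$ by $O_f(e^{-T})$. Since $|f|\ll_ff_0$, it remains to bound $\int|\psi|\,d\nu$.

We have $u_{1n}(r)\in Kb_sK$ with $e^s\asymp1+|r|$. Proposition \ref{coeff} therefore gives $\|\psi\|_2^2\ll R^{-1}\log R$, and so $\int|\psi|\,dm\ll e^{-5M/8}$.

Let $Q=Q(-10M)$. Since $\|\Ad(u_{1n}(r))\|\ll R^2$ for $0\leq r\leq R$, we have $\psi(gy)=\psi(y)+O(e^{-5M})$ for $g\in\exp(Q)$. Let $\mathcal G$ be the set of $y$ with $d_\nu(y,Q)\leq M/2$, and let $\tilde{\mathcal G}$ be its preimage in $G$. Averaging over $g\in\exp(Q/3)$ and unfolding gives
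\[
\int_{\mathcal G}|\psi|\,d\nu\ll e^{-5M}+\frac1{|Q|}\int_X|\psi(g\Gamma)|\;\tilde\nu\big(\tilde{\mathcal G}\cap\exp(Q/3)g\big)\,dm(g\Gamma).
\]
If the set $\tilde{\mathcal G}\cap\exp(Q/3)g$ contains a point $g_0$, then it is contained in $\exp(Q)g_0$. So its mass is at most $e^{M/2}|Q|$, and $\int_{\mathcal G}|\psi|\,d\nu\ll e^{-M/8}$.

By Proposition \ref{dimension} with $\e=1/2$, the complement of $\mathcal G$ contributes $O(\htt(x)e^{-\sigma'M})$. Since $M$ is a fixed multiple of $\log\lambda(a)$, this proves \eqref{dens}. \qed

\end{document}
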